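\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\id}{id}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\Fs}{\mathsf{F}}
\newcommand{\Ms}{\mathsf{M}}
\newcommand{\Qs}{\mathsf{Q}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Cb}{\mathbb{C}}
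\newcommand{\Db}{\mathbb{D}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Universality of the Kobayashi metric]{Universality of the Kobayashi metric on domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} In this paper we ask how much of the geometry of the Kobayashi distance is controlled by the finite type condition. We construct a bounded pseudoconvex domain with smooth real algebraic boundary, strongly pseudoconvex away from one point, whose Kobayashi distance contains every finite metric space up to an arbitrarily small additive error. In particular it does not coarsely embed into any nonpositively curved space. The same domain has flats of linear size, satisfies no isoperimetric inequality, admits no distance formula of Balogh--Bonk type, and encodes an unsolvable word problem. The main step is to realize the orbits of an arbitrary finitely generated subgroup of $\SU(k)$ by chains of analytic discs near a boundary point of finite type.
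\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much work on the Kobayashi metric has been guided by the expectation that a smoothly bounded pseudoconvex domain of finite type should be negatively curved on large scales. The following is known.
\begin{itemize}
\item Gromov hyperbolicity was established by Balogh--Bonk~\cite{BB} for strongly pseudoconvex domains. Among finite type domains, it was established by Zimmer~\cite{Zim} in the convex case, by Fiacchi~\cite{Fia} in $\Cb^2$, by Zhang~\cite{Zha} in Levi corank one, and by Sarkar~\cite{Sar} in the $\Cb$-convex case.
\item Wang--Zimmer~\cite{WZ} found a common explanation for several of these results: the metric expands near the boundary, and expansion forces a linear isoperimetric inequality.
\item On every finite type domain the Kobayashi distance has a visibility property (Bharali--Zimmer~\cite{BZ}) and is complete (Edigarian~\cite{Ed1}).
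\item Recently Edigarian~\cite{Ed2} found a finite type domain in $\Cb^3$ which is not Gromov hyperbolic. Its fat triangles lie in large pieces of the product of a disc and a hyperbolic affine curve.
\end{itemize}

A product of two hyperbolic surfaces is still nonpositively curved. So the last example leaves room for a general theory of finite type domains in which Gromov hyperbolicity is replaced by something weaker: a coarse form of nonpositive curvature, a bound on the dimension of flats, hyperbolicity up to a sublinear error, or a nonlinear isoperimetric inequality.

In this paper we show that in high dimensions all of these fail. In fact, finite type places no restriction at all on the mutual distances of finitely many points, even within a single domain.

\subsection{A universal domain} Our examples belong to the following class.

\begin{definition} A bounded domain $\Omega \subset \Cb^d$ is \emph{admissible} if $\Omega = \{\rho < 0\}$ for a real polynomial $\rho$ such that
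\begin{enumerate}
\item $d\rho \neq 0$ on $\partial\Omega$,
\item $\rho$ is plurisubharmonic near $\overline{\Omega}$, and
\item $\rho$ is strictly plurisubharmonic on $\overline{\Omega}$, except possibly at one boundary point.
\end{enumerate}
\end{definition}

An admissible domain is pseudoconvex, and it has finite type in the sense of D'Angelo because its boundary is compact and real analytic~\cite{DF,DA}. Without the exceptional point, it would be Gromov hyperbolic by~\cite{BB}. We write $\dist_\Omega$ for the Kobayashi distance.

\begin{theorem}[see Section~\ref{sec:universal}]\label{thm:universal} For every $d \geq 16$ there is an admissible domain $\Omega \subset \Cb^d$ with the following property: if $(X,\dist_X)$ is a finite metric space and $\eta > 0$, then there is a map $f : X \rightarrow \Omega$ with
$$
\abs{\dist_\Omega(f(x), f(x')) - \dist_X(x,x')} < \eta
$$
for all $x,x' \in X$.
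\end{theorem}

The error $\eta$ cannot be removed, for any bounded domain. Indeed, the mutual distances of $n$ points give a locally Lipschitz map $\Omega^n \rightarrow \Rb^{n(n-1)/2}$, whose image has measure zero when $n$ is large. We have not tried to minimize the dimension. By~\cite{Fia} there is no such domain in $\Cb^2$, and we do not know what happens when $3 \leq d \leq 15$.

\begin{corollary} The domain in Theorem~\ref{thm:universal} has infinite asymptotic dimension and does not coarsely embed into any ${\rm CAT}(0)$ space. In particular, it does not coarsely embed into a Hilbert space or a Hadamard manifold.
\end{corollary}

\begin{proof} For every $n$, the domain contains arbitrarily large boxes of $\Zb^n$ up to additive error one, so its asymptotic dimension is at least $n$. Next suppose that $\Omega$ coarsely embeds into a ${\rm CAT}(0)$ space. Then all finite metric spaces embed into that space with the same control functions. Passing to an ultralimit over finite subsets, every metric space coarsely embeds into some ${\rm CAT}(0)$ space. Eskenazis--Mendel--Naor~\cite{EMN} proved that this is false.
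\end{proof}

\subsection{Isoperimetric inequalities and distance formulas} Two of the main routes to Gromov hyperbolicity are to fill closed curves, as in~\cite{WZ}, and to find an explicit formula for the distance up to bounded error, as in~\cite{BB,Wan}. Our second result shows that neither has an analogue for general finite type domains. The $R$-area of a closed curve is defined in Section~\ref{sec:fillings}.

\begin{theorem}[see Section~\ref{sec:further}]\label{thm:further} The domain in Theorem~\ref{thm:universal} can be chosen so that $\rho$ has rational coefficients and the following hold.
\begin{enumerate}
\item\label{item:flats} For $o \in \Omega$ there is $C > 1$ such that, for all large $R$, the Kobayashi ball of radius $R$ about $o$ contains a $C$-biLipschitz copy of $\Zb^2 \cap [0,R/C]^2$.
\item\label{item:area} For every $R > 0$ there is $l > 0$ such that the closed curves of length at most $l$ have unbounded $R$-area.
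\item\label{item:formula} No function $\Omega \times \Omega \rightarrow \Rb$ definable in an o-minimal expansion of the real field is bounded on exactly the same subsets as $\dist_\Omega$.
\item\label{item:undecidable} There is no algorithm which, given two semialgebraic arcs $p,q : (0,1) \rightarrow \Omega$ defined over $\Qb$, decides whether $\dist_\Omega(p(t),q(t))$ stays bounded as $t \searrow 0$.
\end{enumerate}
\end{theorem}

By part~\eqref{item:flats}, no asymptotic cone of $\Omega$ at a fixed base point is a tree. Part~\eqref{item:formula} applies to any expression built from finitely many derivatives of $\rho$ using algebraic operations, logarithms, exponentials, and suprema or infima over finite dimensional semialgebraic families, such as polynomial discs of bounded degree (see~\cite{vdD,Wil}). No such expression estimates $\dist_\Omega$ up to additive and multiplicative constants.

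\subsection{Orbits of unitary groups} Both theorems come from a construction which turns a group action into a domain. Given a finite set $S \subset \SU(k)$ and unit vectors $v,v' \in \Cb^k$, let $\dist_S(v,v') \in [0,\infty]$ be the least number of elements of $S \cup S^{-1}$ whose product maps $v$ to $v'$.

\begin{theorem}[see Propositions~\ref{prop:upper} and~\ref{prop:lower}]\label{thm:orbits} Suppose $S \subset \SU(k)$ is finite. Then there exist an admissible domain $\Omega \subset \Cb^{k+8}$, a constant $C > 1$, and a semialgebraic family of points $q_\epsilon(v) \in \Omega$, indexed by small $\epsilon > 0$ and unit vectors $v \in \Cb^k$, such that
\begin{align*}
\frac{1}{C}\dist_S(v,v') & \leq \liminf_{\epsilon \searrow 0} \dist_\Omega(q_\epsilon(v), q_\epsilon(v')) \\
& \leq \limsup_{\epsilon \searrow 0} \dist_\Omega(q_\epsilon(v), q_\epsilon(v')) \leq C \dist_S(v,v')
\end{align*}
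for all $v,v'$.
\end{theorem}

The proofs use three ideas.
\begin{itemize}
\item Over a union of complex lines containing cycles, a polynomial Hermitian metric can be flat and still have prescribed holonomy. We build such a metric into $\rho$. Its flat sections give analytic discs close to $\partial\Omega$, and a chain of these discs around a cycle joins $q_\epsilon(v)$ to $q_\epsilon(\gamma v)$, where $\gamma$ is the holonomy.
\item Each line is punctured twice, so traveling along it has a definite cost. The positions of the punctures are coordinates on $\Omega$. By varying them we can make one set of generators as cheap as we like compared to another.
\item Higman's embedding theorem and Mihailova's fiber product provide two sets of generators in $\SU(8)$ such that collapsing the cheap moves leaves a graph which contains every finite connected graph isometrically.
\end{itemize}

From Edigarian's example~\cite{Ed2} we take the use of hyperbolic affine curves at a depth lying between two homogeneous terms of $\rho$, and the localization by a holomorphic map to a ball. His defining function is, up to a constant, a sum of squared moduli of polynomials, and the holonomy here depends on leaving that class (see Remark~\ref{rmk:not sos}). Correcting a function by a multiple of the squared equations of a subvariety is a standard way to make it plurisubharmonic. Gluings of infinite order on reducible varieties are a known source of examples in algebraic geometry~\cite{Kol}, and the metric spaces we obtain are reminiscent of Roe's warped cones~\cite{Roe}.

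\subsection{Outline of paper} Section~\ref{sec:prelim} collects the facts we need about the Kobayashi metric and about finitely presented groups. In Section~\ref{sec:domain} we construct a domain from two finite subsets of $\SU(k)$.

In Sections~\ref{sec:upper} and~\ref{sec:lower} we estimate its Kobayashi distance and prove Theorem~\ref{thm:orbits}. Most of the work is in Section~\ref{sec:lower}, where we show that every short curve spells a word in the generators.

In Section~\ref{sec:groups} we choose the two subsets. Theorem~\ref{thm:universal} is proved in Section~\ref{sec:universal} and Theorem~\ref{thm:further} in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation} We use the following conventions.
\begin{enumerate}
\item $\norm{\cdot}$ is the Euclidean norm and $\dist_{\rm Euc}$ is the Euclidean distance. The tensor power $Z^{\otimes n}$ of a vector satisfies $\norm{Z^{\otimes n}} = \norm{Z}^n$.
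\item A function \emph{vanishes to order $m$} on a set if all its derivatives of order less than $m$ vanish there.
\item $\Lc(f)(p;V) = \sum \frac{\partial^2 f}{\partial z_j \partial \bar z_l}(p) V_j \bar V_l$ is the Levi form of $f$.
\end{enumerate}

\subsection{The Kobayashi metric} Let $k_\Omega$ denote the infinitesimal Kobayashi metric of a domain $\Omega$, normalized so that $k_{\Db}(0;1) = 1$ on the unit disc. The \emph{length} of a piecewise $\mathcal{C}^1$ curve is measured with $k_\Omega$, and $\dist_\Omega$ is the infimum of lengths~\cite{Roy}. We write $B_\Omega(p,r)$ for the open ball in this distance. The next observation is Royden's localization lemma.

\begin{observation}\label{obs:royden} If $f : B_\Omega(p,r) \rightarrow \Omega'$ is holomorphic, then
$$
k_{\Omega'}(f(p); df_p(V)) \leq \coth(r) \, k_\Omega(p;V).
$$
\end{observation}

\begin{proof} A holomorphic map $\Db \rightarrow \Omega$ sending $0$ to $p$ sends $\tanh(r)\Db$ into $B_\Omega(p,r)$. \end{proof}

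\begin{observation}\label{obs:ball} Let $\Bc = \{ \norm{p} < \varrho\}$ be a Euclidean ball and let $\delta(p) = \varrho^2 - \norm{p}^2$. Then for $p,p' \in \Bc$,
$$
\norm{p-p'} \leq e^{\dist_{\Bc}(p,p')}\sqrt{\delta(p)} \quad \text{and} \quad \dist_{\Bc}(p,p') \leq \frac{\varrho\norm{p-p'}}{\min\{\delta(p),\delta(p')\}}.
$$
\end{observation}

\begin{proof} We have $k_{\Bc}(p;V)^2 = \norm{V}^2/\delta(p) + \abs{\ip{V,p}}^2/\delta(p)^2$. So at time $t$ along a unit speed geodesic starting at $p$, we have $\delta \leq e^{2t}\delta(p)$ and the Euclidean speed is at most $e^t \sqrt{\delta(p)}$. This gives the first estimate. The second holds since $k_{\Bc}(p;V) \leq \varrho\norm{V}/\delta(p)$ and $\delta$ is concave.
\end{proof}

\subsection{Fillings}\label{sec:fillings} We use the notion of area from~\cite[Chapter III.H]{BH} and~\cite{WZ}. To fill a closed curve $\sigma$ in a metric space at scale $R$, one triangulates $\overline{\Db}$ and extends $\sigma$ to a possibly discontinuous map on $\overline{\Db}$ under which each triangle has image of diameter at most $R$. The least number of triangles needed is the \emph{$R$-area} $\Area_R(\sigma)$.

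The \emph{Rips complex} with parameter $R$ of a finitely generated group has a simplex for each finite subset of word diameter at most $R$. If for some $R$ every closed edge path in the Cayley graph is null-homotopic in this complex, then the group is finitely presented. Indeed, every relation is then a consequence of those of length at most $3R$.

\subsection{Finitely presented groups}\label{sec:group facts} We need the following classical results. For the first three see~\cite[Chapter IV]{LS}.
\begin{enumerate}
\item[(G1)] (Higman~\cite{Hig}) A finitely generated group with a recursively enumerable set of defining relations embeds in a finitely presented group.
\item[(G2)] (Britton's lemma) If $\Ks$ is a subgroup of $\Fs$, then $\Fs$ embeds in the group $\ip{\Fs, t \mid tf = ft \text{ for } f \in \Ks}$, and the elements of $\Fs$ commuting with $t$ are exactly those of $\Ks$.
\item[(G3)] (Novikov, Boone) Some finitely presented group has unsolvable word problem.
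\item[(G4)] Let $\Qs = \ip{b_1,\dots,b_p \mid R_1,\dots,R_q}$, let $\Fs$ be the free group on $b_1,\dots,b_p$, and let $\Ms < \Fs \times \Fs$ consist of the pairs with the same image in $\Qs$. Then $\Ms$ is generated by the elements $(b_i,b_i)$ and $(R_j,1)$ (Mihailova~\cite{Mih}). If $\Qs$ is infinite and $\Fs \rightarrow \Qs$ is not injective, then $\Ms$ is not finitely presented (Grunewald~\cite{Gru}).
\item[(G5)] (\'Swierczkowski~\cite{Swi}) The matrices
$$
\frac{1}{5}\begin{pmatrix} 3+4i & 0 \\ 0 & 3-4i \end{pmatrix} \quad \text{and} \quad \frac{1}{5}\begin{pmatrix} 3 & 4 \\ -4 & 3 \end{pmatrix}
$$
freely generate a subgroup of $\SU(2)$. Hence $\SU(2)$ contains free groups of every finite rank with entries in $\Qb(i)$.
\end{enumerate}

\section{Domains with prescribed holonomy}\label{sec:domain}

In this section we construct an admissible domain in $\Cb^{k+8}$ from two finite lists
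$$
S_e = \{ \gamma_{e,0}, \gamma_{e,1}, \dots, \gamma_{e,r}\} \subset \SU(k), \qquad e = 0,1.
$$
We allow repetitions, and we assume that $r \geq 1$ and $\gamma_{0,0} = \gamma_{1,0} = \id$. These lists are fixed until the end of Section~\ref{sec:lower}.

\subsection{A flat metric over two ladders} Let $Y \subset \Cb^3$ be the union of the following complex lines, where $e \in \{0,1\}$ and $0 \leq j \leq r$:
\begin{itemize}
\item the \emph{lower rails} $\{y_2 = 0, \, y_3 = e\}$ and the \emph{upper rails} $\{y_2 = 1, \, y_3 = e\}$,
\item the \emph{rungs} $Y_{e,j} := \{ y_1 = j, \, y_3 = e\}$,
\item the \emph{axis} $\{y_1 = y_2 = 0\}$.
\end{itemize}
So $Y$ consists of a ladder in each of the planes $y_3 = 0$ and $y_3 = 1$, together with a line joining them. Let $Y^0$ be the union of the lower rails, the axis, and the rungs. Let $Y^1$ be the union of the upper rails and the rungs.

There are $\nu := 2r+7$ lines, each given above by two affine equations. Let $g_Y$ be the polynomial map whose components are the $2^\nu$ products obtained by choosing one equation for each line. Then $\norm{g_Y(y)}$ is the product of the distances from $y$ to the lines, and so
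\begin{equation}\label{eqn:gY}
\dist_{\rm Euc}(y,Y)^\nu \leq \norm{g_Y(y)}.
\end{equation}

Let $m := 2\nu+2$. Fix a polynomial $\beta = \beta(y_2)$ with rational coefficients such that $\beta - 1$ vanishes to order $m$ at $0$ and $\beta$ vanishes to order $m$ at $1$.

\begin{lemma} There is a polynomial map $P : \Cb^3 \rightarrow \SL(k,\Cb)$ such that $P - \gamma_{e,j}$ vanishes to order $m$ on $Y_{e,j}$ for all $e,j$.
\end{lemma}

\begin{proof} By the Chinese remainder theorem there are $\chi_{e,j} \in \Qb[y_1,y_3]$ such that $\chi_{e,j} - 1$ vanishes to order $m$ on $Y_{e,j}$ and $\chi_{e,j}$ vanishes to order $m$ on the other rungs. Write each $\gamma_{e,j}$ as a product of elementary matrices and multiply their off-diagonal entries by $\chi_{e,j}$. The product of the resulting matrices over all $e,j$ is the desired map.
\end{proof}

We now use coordinates
$$
z = (y,u,a,\xi) \in \Cb^3 \times \Cb \times \Cb^2 \times \Cb^k = \Cb^{k+6}
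$$
and define
$$
(\pi_1,\pi_2,\pi_3) := (a_1y_1, \, a_1y_2, \, a_2y_3), \qquad g(z) := \Big( g_Y(y), \ u\prod_{l=1}^3 (1-\pi_l^2) - 1 \Big).
$$
The purpose of the variable $u$ is that
\begin{equation}\label{eqn:omitted values}
\norm{g(z)} < 1 \quad \Longrightarrow \quad \pi_1, \pi_2, \pi_3 \in \Sigma := \Cb \setminus \{-1,1\}.
\end{equation}
Finally, let
$$
\xi^0 := P(y)\xi, \qquad \xi^1 := \xi, \qquad h(z) := \abs{\beta}^2 \norm{\xi^0}^2 + (1-\abs{\beta}^2)\norm{\xi^1}^2.
$$
The next lemma says that $\xi^i$ gives flat unitary coordinates for $h$ over $Y^i$, and that these coordinates differ by $\gamma_{e,j}$ over the rung $Y_{e,j}$.

\begin{lemma}\label{lem:errors} There are $C \geq 1$ and an integer $K \geq 1$ such that, with
$$
\Lambda(z) := C(1+\norm{z})^K \norm{g(z)}^2,
$$
the following holds. Suppose $z = (y,u,a,\xi)$ and $y'$ is a point of $Y$ closest to $y$.
\begin{enumerate}
\item If $y' \in Y^i$, then $E^i := h - \norm{\xi^i}^2$ and its derivatives of order at most two are bounded at $z$ by $\Lambda(z)$.
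\item If $y' \in Y_{e,j}$, then $\norm{\xi^0 - \gamma_{e,j}\xi^1} \leq \Lambda(z)$.
\end{enumerate}
\end{lemma}

\begin{proof} We have
$$
E^0 = (\abs{\beta}^2-1)\left( \norm{P\xi}^2 - \norm{\xi}^2\right) \quad \text{and} \quad E^1 = \abs{\beta}^2\left( \norm{P\xi}^2 - \norm{\xi}^2\right).
$$
The common factor vanishes to order $m$ over the rungs, since each $\gamma_{e,j}$ is unitary. The factor $\abs{\beta}^2-1$ vanishes to order $m$ over the lower rails and the axis, and $\abs{\beta}^2$ does so over the upper rails. Hence $E^i$ vanishes to order $m$ on $\{y \in Y^i\}$. Likewise $\xi^0 - \gamma_{e,j}\xi^1$ vanishes to order $m$ on $\{y \in Y_{e,j}\}$.

So each quantity to be estimated is one of finitely many polynomials, and it vanishes to order $m-2 = 2\nu$ at $(y',u,a,\xi)$. Also $\norm{y-y'} \leq \norm{y}$, since $0 \in Y$. By Taylor's theorem each quantity is at most $C(1+\norm{z})^K\norm{y-y'}^{2\nu}$ for suitable $C,K$. Now apply Equation~\eqref{eqn:gY}.
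\end{proof}

\begin{remark}\label{rmk:not sos} The negative term in $h$ is essential. If $h$ agreed over $Y$ with $\norm{f}^2$ for a holomorphic map $f$, then $f$ would be constant along every flat section. Since $f$ would be injective on the fiber over $y=0$, there could be no holonomy.
\end{remark}

\subsection{The defining function} Next we homogenize. Let $Z = (s,x) \in \Cb \times \Cb^{k+6}$. When $s \neq 0$ we put $z = x/s$, and in this way regard $y$, $a$, $\pi_l$, $\xi^i$, and $\Lambda$ as functions of $Z$. Let $\hat x \in \Cb^2$ consist of the two coordinates of $x$ corresponding to $a$, so that $\hat x = sa$. Set
$$
N_0 := \deg g, \qquad N := 2N_0 + 2K + \deg h + 6,
$$
and
$$
G(Z) := s^{N_0} g(x/s), \qquad H(Z) := \abs{s}^{2N} h(x/s).
$$
Then $G$ is a holomorphic polynomial map, homogeneous of degree $N_0$, and $H$ is a real polynomial, homogeneous of degree $2N$. For $(w,Z) \in \Cb^{k+8}$ define
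\begin{align*}
\rho(w,Z) := \ & \abs{w}^2 + \abs{s}^2 + \norm{\hat x}^2 + H(Z) + A\norm{G(Z)}^2(1+\norm{Z}^2) \\
& + A'\norm{Z}^{2N+2} + \abs{w-1}^{2N}\norm{Z}^2 - 1.
\end{align*}

\begin{proposition}\label{prop:domain} If $A' \geq A$ are sufficiently large integers, then $\Omega := \{\rho < 0\}$ is an admissible domain. Moreover,
$$
F := \left(w, \, s, \, \hat x, \, G, \, Z^{\otimes (N+1)}\right)
$$
maps $\Omega$ into a unit ball.
\end{proposition}

The proof rests on the following estimate.

\begin{lemma}\label{lem:levi} There is $C_0 > 0$ such that: if $\norm{Z} \leq 1$, then
$$
H(Z) \geq -C_0\norm{G(Z)}^2 \quad \text{and} \quad \Lc(H)(Z;V) \geq -C_0\norm{G(Z)}^2\norm{V}^2.
$$
\end{lemma}

\begin{proof} By continuity we may assume $s \neq 0$. Choose $i$ so that $Y^i$ contains a point of $Y$ closest to $y$, and write
$$
H = \norm{s^N\xi^i}^2 + \abs{s}^{2N}E^i(x/s).
$$
The first term is nonnegative and plurisubharmonic. By Lemma~\ref{lem:errors} and the chain rule, the second term and its second derivatives are bounded at $Z$ by a constant times
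$$
\abs{s}^{2N-2}(1+\norm{z})^2\Lambda(z) = C\abs{s}^{2N-2-2N_0}(1+\norm{z})^{K+2}\norm{G(Z)}^2.
$$
This proves the lemma, since $\abs{s}(1+\norm{z}) \leq 2$ and $2N-2-2N_0 \geq K+2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:domain}] Increase $C_0$ so that $\abs{H} \leq C_0\norm{Z}^{2N}$ everywhere, and take $A \geq 2NC_0+2$. Then $\rho > 0$ when $\norm{Z} \geq 1$. When $\norm{Z} \leq 1$, Lemma~\ref{lem:levi} gives $\norm{F}^2 \leq \rho+1$. So $\Omega$ is bounded, $\overline{\Omega} \subset \{\norm{Z} < 1\}$, and $\norm{F} < 1$ on $\Omega$.

For $0 < \norm{Z} \leq 1$, homogeneity gives
$$
\left.\frac{d}{dt}\right|_{t=1}\rho(w,tZ) \geq 2NH + 2A\norm{G}^2 + A'\norm{Z}^{2N+2} > 0.
$$
Also $\rho(w,0) = \abs{w}^2-1$. Hence $\Omega$ is connected and $d\rho \neq 0$ on $\partial\Omega$.

If $G_l$ is a component of $G$, then $G_l V = d(G_lZ)(V) - dG_l(V)Z$. So by the Cauchy--Schwarz inequality
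$$
\abs{G_l}^2\norm{V}^2 \leq (1+\norm{Z}^2)\left( \abs{dG_l(V)}^2 + \norm{d(G_lZ)(V)}^2\right).
$$
Summing over $l$, the Levi form of $\norm{G}^2(1+\norm{Z}^2)$ is at least $\frac{1}{2}\norm{G}^2\norm{V}^2$ when $\norm{Z} \leq 1$. By Lemma~\ref{lem:levi}, the function $H + A\norm{G}^2(1+\norm{Z}^2)$ is therefore plurisubharmonic on $\{\norm{Z} < 1\}$. All other terms of $\rho$ are plurisubharmonic. Finally,
$$
\abs{w}^2 + A'\norm{Z}^{2N+2} + \abs{w-1}^{2N}\norm{Z}^2
$$
is strictly plurisubharmonic except at $(w,Z) = (1,0)$.
\end{proof}

\begin{remark}\label{rmk:rational} If the $\gamma_{e,j}$ have entries in $\Qb(i)$, then $P$ can be chosen with coefficients in $\Qb(i)$. In this case $\rho$ has rational coefficients as a real polynomial. Also, after the linear substitution $Z \mapsto (A')^{-1/(2N+2)}Z$, the coefficients of $\rho$ converge to those of $\abs{w}^2 + \norm{Z}^{2N+2} - 1$ as $A' \rightarrow \infty$. So our domains can be taken arbitrarily close to a convex domain of finite type.
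\end{remark}

\section{Upper bounds for the distance}\label{sec:upper}

In this section we define the points $q_\epsilon(v)$ and use flat sections to join them.

Fix $\alpha = (\alpha_1,\alpha_2)$ with $0 < \alpha_1 < 1/r$ and $0 < \alpha_2 < 1$. For small $\epsilon > 0$ let
$$
w_\epsilon := \sqrt{1 - \epsilon^2(1+\norm{\alpha}^2) - \epsilon^{2N} - \epsilon^{2N+1}}
$$
and define $\iota_\epsilon : \Cb^{k+6} \rightarrow \Cb^{k+8}$ by $\iota_\epsilon(z) := (w_\epsilon, \epsilon, \epsilon z)$. For a unit vector $v \in \Cb^k$ let
$$
q_\epsilon(v) := \iota_\epsilon(0,1,\alpha,v).
$$
In this section and the next, constants may depend on $\Omega$ and $\alpha$ but not on $v$. The notation $o(1)$ refers to $\epsilon \searrow 0$ and is uniform in all other variables.

A \emph{word} $W$ is a finite sequence of symbols $\gamma_{e,j}^{\pm 1}$, and we call $e$ the \emph{level} of the symbol. We write
\begin{itemize}
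\item $\gamma_W \in \SU(k)$ for the composition of the symbols, with the first one acting first,
\item $n(W)$ for the number of symbols, and
\item $b(W)$ for the number of maximal runs of consecutive symbols of level one.
\end{itemize}
The costs of these runs and of single symbols will be governed by
$$
\ell := 2\dist_\Sigma(0,\alpha_2) \quad \text{and} \quad \kappa := 4\max_{1 \leq j \leq r}\dist_\Sigma(0,j\alpha_1).
$$
Both are positive, since $\Sigma$ is a hyperbolic Riemann surface. Further, $\ell \rightarrow 0$ as $\alpha_2 \rightarrow 0$ and $\kappa \rightarrow 0$ as $\alpha_1 \rightarrow 0$.

\begin{proposition}\label{prop:upper} For $\epsilon$ sufficiently small, $q_\epsilon(v) \in \Omega$ and
$$
\dist_\Omega\big(q_\epsilon(v), q_\epsilon(\gamma_W v)\big) \leq (\ell + o(1))\, b(W) + (\kappa + o(1))\, n(W)
$$
for every unit vector $v$ and every word $W$.
\end{proposition}

\begin{proof} Consider one of the lines making up $Y^i$, and set $a = \alpha$. Along this line one of the functions $\pi_l$ is an affine coordinate, while the other two are constants in $[0,1)$. Removing the two points where $\pi_l = \pm 1$, we identify what remains of the line with $\Sigma$. Given a unit vector $v$, the equations
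$$
a = \alpha, \qquad g = 0, \qquad \xi^i = v
$$
determine $u$ and $\xi$ as holomorphic functions on $\Sigma$. We call the resulting map $z : \Sigma \rightarrow \Cb^{k+6}$ a \emph{flat section}. By Lemma~\ref{lem:errors} we have $h = 1$ along it. Since also $G \circ \iota_\epsilon = 0$ along it and $w_\epsilon - 1 = O(\epsilon^2)$,
\begin{equation}\label{eqn:depth}
\rho(\iota_\epsilon(z)) = -\epsilon^{2N+1} + O(\epsilon^{2N+2})
\end{equation}
uniformly on compact subsets of $\Sigma$ and uniformly in $v$.

So $\iota_\epsilon \circ z$ maps any fixed relatively compact subdomain of $\Sigma$ into $\Omega$ once $\epsilon$ is small. The Kobayashi distances of an exhaustion of $\Sigma$ converge to $\dist_\Sigma$. Hence for fixed $\zeta,\zeta' \in \Sigma$,
\begin{equation}\label{eqn:one section}
\dist_\Omega\big(\iota_\epsilon(z(\zeta)), \iota_\epsilon(z(\zeta'))\big) \leq \dist_\Sigma(\zeta,\zeta') + o(1).
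\end{equation}

Now start over $y = (0,0,e)$ with $\xi = v$. Keeping $\xi$ constant, travel up the rung $Y_{e,0}$, along the upper rail, and down the rung $Y_{e,j}$. We arrive over $(j,0,e)$ with $\xi^0 = \gamma_{e,j}v$. Return along the lower rail keeping $\xi^0$ constant. Since $P = \id$ on $Y_{e,0}$, we end over $(0,0,e)$ with $\xi = \gamma_{e,j}v$. By Equation~\eqref{eqn:one section} this trip costs at most $\kappa + o(1)$. Running it backwards applies $\gamma_{e,j}^{-1}$.

Traveling along the axis between $(0,0,0)$ and $(0,0,1)$ with $\xi^0$ constant costs at most $\ell/2 + o(1)$, and $\xi$ has the same value at both ends. To apply $W$ we make one trip around a ladder for each symbol, and two trips along the axis for each run of level one.
\end{proof}

\section{Lower bounds for the distance}\label{sec:lower}

In this section we show that there are no other efficient ways to travel. Let
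$$
L := \log(1/\epsilon).
$$

\begin{proposition}\label{prop:lower} There is $C > 1$ such that the following holds for $\epsilon$ sufficiently small. To each piecewise $\mathcal{C}^1$ curve $\sigma$ which starts at $q_\epsilon(v)$ and has length at most $L/3$, one can assign a word $W(\sigma)$. If $\sigma,\sigma'$ are two such curves with lengths at most $T$, and $W = W(\sigma)$, $W' = W(\sigma')$, then:
\begin{enumerate}
\item\label{item:count} $n(W) \leq CT$. If $\sigma'$ extends $\sigma$ by a curve of length $T'$, then $W'$ extends $W$ by at most $CT'+1$ symbols.
\item\label{item:endpoint} If $\sigma$ ends at $q_\epsilon(v')$, then
$$
\norm{v' - \gamma_W v} \leq 2e^{CT}\sqrt{\epsilon} \quad \text{and} \quad T \geq (\ell - o(1))\, b(W).
$$
\item\label{item:same endpoint} If $\sigma$ and $\sigma'$ have the same endpoint, then
$$
\norm{\gamma_{W'} v - \gamma\gamma_{W}v} \leq 5e^{CT}\sqrt{\epsilon}
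$$
for some $\gamma \in S_0^{\pm 1} \cup S_1^{\pm 1}$.
\end{enumerate}
\end{proposition}

Fix $v$ and write $B(R) := B_\Omega(q_\epsilon(v),R)$. Throughout, $\epsilon$ is assumed to be sufficiently small. The argument has three steps:
\begin{enumerate}
\item The map $F$ confines $B(L)$ to a thin neighborhood of $\{g = 0\}$ (Lemma~\ref{lem:confinement}).
\item The maps $\pi_l$ bound the speed at which a curve moves over $Y$ (Lemma~\ref{lem:speed}).
\item Two locally defined maps to a ball show that the flat coordinates $\xi^0$ and $\xi^1$ barely change (Lemma~\ref{lem:local maps}).
\end{enumerate}

\begin{lemma}\label{lem:confinement} On $B(L)$ we have $s = \epsilon(1+o(1))$, $a = \alpha + o(1)$, and $\Lambda \leq \epsilon^{N+2}$. In particular, $\norm{g} = o(1)$ and $\dist_{\rm Euc}(y,Y) = o(1)$.
\end{lemma}

\begin{proof} Notice that $1 - \norm{F(q_\epsilon(v))}^2 \leq 2\epsilon^{2N}$. Since $F$ does not increase Kobayashi distances, Observation~\ref{obs:ball} gives
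$$
\norm{F - F(q_\epsilon(v))} \leq 2\epsilon^{N-1}
$$
on $B(L)$. The components $s$ and $\hat x$ give the first two assertions. The last two components give $\norm{G} \leq 2\epsilon^{N-1}$ and $\norm{Z}^{N+1} \leq 3\epsilon^{N-1}$. Hence
$$
\norm{g} = O(\epsilon^{N-1-N_0}) \quad \text{and} \quad 1+\norm{z} = O(\epsilon^{-2/(N+1)}).
$$
Since $N \geq 2K$ and $N \geq 2N_0+6$, we obtain $\Lambda = O(\epsilon^{2N-2N_0-3}) = O(\epsilon^{N+3})$. The last assertion follows from the definition of $\Lambda$ and Equation~\eqref{eqn:gY}.
\end{proof}

By Equation~\eqref{eqn:omitted values}, each $\pi_l$ is a holomorphic map $B(L) \rightarrow \Sigma$. So Observation~\ref{obs:royden} implies that
\begin{equation}\label{eqn:pi lipschitz}
\pi_l^* k_\Sigma \leq \coth(L/2)\, k_\Omega = (1+o(1))\, k_\Omega \quad \text{on } B(L/2).
\end{equation}

\begin{lemma}\label{lem:speed} There is $\tau \in (0,1)$, independent of $\epsilon$, such that: if along a curve in $B(L/2)$ the function $y_2$ takes two values $c,c'$ with $\abs{c},\abs{c'} \leq 2$ and $\abs{c-c'} \geq 1/12$, then the curve has length at least $\tau$.
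\end{lemma}

\begin{proof} The corresponding values of $\pi_2$ are $\alpha_1 c + o(1)$ and $\alpha_1c' + o(1)$. They have modulus at most $3$ and differ by at least $\alpha_1/13$. On bounded subsets of $\Sigma$ the metric $k_\Sigma$ dominates a multiple of the Euclidean metric, so their distance in $\Sigma$ is bounded below. Now use Equation~\eqref{eqn:pi lipschitz}.
\end{proof}

For $i = 0,1$ let
$$
U^i := \left\{ q \in B(L) : \abs{y_2(q) - (1-i)} > 1/4 \right\}.
$$
The upper rails lie in $\{y_2 = 1\}$, while the lower rails and the axis lie in $\{y_2 = 0\}$. So by Lemma~\ref{lem:confinement}, on $U^i$ every point of $Y$ closest to $y$ belongs to $Y^i$. On $U^0 \cap U^1$ such a point belongs to a rung.

Let $\Bc \subset \Cb^{k+4}$ be the ball centered at the origin with squared radius $1+\epsilon^{2N+1}$, and let $\delta$ be the associated function in Observation~\ref{obs:ball}. The group $\SU(k)$ acts isometrically on $\Bc$ through the last $k$ coordinates. Define
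$$
F^i := \left(w, \, s, \, \hat x, \, s^N\xi^i\right).
$$

\begin{lemma}\label{lem:local maps} \,
\begin{enumerate}
\item $F^i$ maps $U^i$ into $\Bc$, and $\delta(F^0(q_\epsilon(v))) = 2\epsilon^{2N+1}$.
\item If $q \in B(L/3+1)$ and $\abs{y_2(q) - (1-i)} \geq 1/3$, then $(F^i)^*k_{\Bc} \leq \coth(\tau)\, k_\Omega$ at $q$.
\item If $q \in U^0 \cap U^1$ and $Y_{e,j}$ is the rung closest to $y(q)$, then
$$
\norm{F^0(q) - \gamma_{e,j}F^1(q)} \leq 2\epsilon^{2N+2} \quad \text{and} \quad \dist_{\Bc}\big(F^0(q), \gamma_{e,j}F^1(q)\big) \leq 1.
$$
\end{enumerate}
\end{lemma}

\begin{proof} (1). On $U^i$, Lemmas~\ref{lem:errors} and~\ref{lem:confinement} give
\begin{align*}
\norm{F^i}^2 & = \abs{w}^2 + \abs{s}^2 + \norm{\hat x}^2 + H - \abs{s}^{2N}E^i \\
& \leq \rho + 1 + \abs{s}^{2N}\Lambda < 1 + \epsilon^{2N+2}.
\end{align*}
Hence $\delta \circ F^i \geq \frac{1}{2}\epsilon^{2N+1}$ on $U^i$. The value at $q_\epsilon(v)$ follows from the definition of $w_\epsilon$.

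(2). By Lemma~\ref{lem:speed} we have $B_\Omega(q,\tau) \subset U^i$. So this follows from (1) and Observation~\ref{obs:royden}.

(3). By Lemmas~\ref{lem:errors} and~\ref{lem:confinement} the Euclidean distance is at most $\abs{s}^N\Lambda \leq 2\epsilon^{2N+2}$. By Observation~\ref{obs:ball} and the lower bound on $\delta \circ F^i$ just proved, the Kobayashi distance is $O(\epsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}] We follow $\sigma$ while keeping track of an index $i \in \{0,1\}$, starting with $i = 0$. When $\sigma$ first reaches a point where $\abs{y_2 - (1-i)} = 1/3$, we replace $i$ by $1-i$ and continue in the same way. Thus $\abs{y_2 - (1-i)} \geq 1/3$ at all times.

Each switch occurs at a point of $U^0 \cap U^1$, where $y$ is within $o(1)$ of a unique rung $Y_{e,j}$. We record the symbol $\gamma_{e,j}$ if the index changes from $1$ to $0$, and $\gamma_{e,j}^{-1}$ if it changes from $0$ to $1$. Let $W(\sigma)$ be the recorded word. By Lemma~\ref{lem:speed}, the curve has length at least $\tau$ before the first switch and between consecutive switches. This proves~\eqref{item:count}, with
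$$
C := \coth(\tau) + 1/\tau.
$$

Next let $W_t$ be the word recorded up to time $t$, let $i_t$ be the index at time $t$, and consider the path
$$
t \mapsto \gamma_{W_t}^{-1}F^{i_t}(\sigma(t)) \in \Bc.
$$
By Lemma~\ref{lem:local maps}, its continuous pieces have total length at most $\coth(\tau)T$ and each of its jumps has size at most one. So its endpoints are at distance at most $CT$ in $\Bc$. By Observation~\ref{obs:ball}, their Euclidean distance is at most $e^{CT}\sqrt{2\epsilon^{2N+1}}$. Let $q$ be the endpoint of $\sigma$ and let $i$ be the final index. Looking at the last $k$ coordinates and dividing by $\epsilon^N$, we obtain
\begin{equation}\label{eqn:transport}
\norm{ \epsilon^{-N}(s^N\xi^i)(q) - \gamma_W v} \leq 2e^{CT}\sqrt{\epsilon}.
\end{equation}

If $q = q_\epsilon(v')$, then $y_2(q) = 0$ and so $i = 0$. Then $\epsilon^{-N}(s^N\xi^0)(q) = v'$, which gives the first estimate in~\eqref{item:endpoint}. For the second, notice that $\pi_3 = 0$ at both ends of $\sigma$, and that $\pi_3 = e\alpha_2 + o(1)$ whenever a symbol of level $e$ is recorded. So $\pi_3 \circ \sigma$ passes at least $2b(W)$ times between points within $o(1)$ of $0$ and points within $o(1)$ of $\alpha_2$. By Equation~\eqref{eqn:pi lipschitz}, each passage uses length at least $\ell/2 - o(1)$.

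For~\eqref{item:same endpoint}, apply Equation~\eqref{eqn:transport} to both curves. If their final indices agree, take $\gamma = \id$. Otherwise $q \in U^0 \cap U^1$, and by part (3) of Lemma~\ref{lem:local maps} we can take $\gamma = \gamma_{e,j}^{\pm 1}$.
\end{proof}

We will use the proposition mainly through the following consequence.

\begin{corollary}\label{cor:exact} Fix unit vectors $v,v'$ and $T_0 > 0$. For $\epsilon$ sufficiently small the following holds: if $\dist_\Omega(q_\epsilon(v),q_\epsilon(v')) < T \leq T_0$, then there is a word $W$ with
$$
\gamma_W v = v', \qquad n(W) \leq CT, \qquad (\ell - o(1))\,b(W) \leq T.
$$
\end{corollary}

\begin{proof} There are only finitely many words with $n(W) \leq CT_0$. So for small $\epsilon$, the estimate $\norm{v' - \gamma_Wv} \leq 2e^{CT_0}\sqrt{\epsilon}$ forces $v' = \gamma_Wv$.
\end{proof}

Theorem~\ref{thm:orbits} follows from Proposition~\ref{prop:upper} and Corollary~\ref{cor:exact}, with $S_0 = S \cup \{\id\}$, $S_1 = \{\id\}$, and any fixed $\alpha$.

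\section{A universal pair of unitary groups}\label{sec:groups}

In this section we choose $S_0$ and $S_1$. Let $\Gamma$ be the group generated by $S_0 \cup S_1$, and for unit vectors $v,v'$ let
$$
D(v,v') := \inf\{ b(W) : \gamma_W v = v'\}.
$$

\begin{proposition}\label{prop:groups} There are finite sets $S_0,S_1 \subset \SU(8)$, with entries in $\Qb(i)$ and containing the identity, such that:
\begin{enumerate}
\item\label{item:graphs} For every finite connected graph $\Gc$ there are unit vectors $v_x$, indexed by its vertices, with $D(v_x,v_{x'}) = \dist_{\Gc}(x,x')$ for all $x,x'$.
\item\label{item:gamma} $\Gamma$ is not finitely presented and contains an undistorted copy of $\Zb^2$.
\item\label{item:vector} Some real multiple $v_*$ of a vector in $\Zb[i]^8$ has norm one and trivial stabilizer in $\Gamma$. Moreover, no algorithm decides whether a given unit vector with algebraic entries belongs to $\Gamma v_*$.
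\end{enumerate}
\end{proposition}

We first encode all finite graphs in a conjugation action, and then make this action unitary.

\subsection{From graphs to a finitely presented group} List the finite connected graphs in a computable way, and join each to the next by a single edge. This produces a connected, locally finite graph $\Gc_\infty$ which contains each finite connected graph isometrically.

Let $\Ec$ be the set of oriented edges of $\Gc_\infty$. The free group $\Fs_2 = \ip{f_0,f_1}$ acts on $\Ec$ as follows: $f_0$ cyclically permutes the edges with a given origin, in a computable order, and $f_1$ reverses orientations. This action is transitive and computable. So the stabilizer $\Ks$ of a fixed oriented edge is a recursive subset of $\Fs_2$.

By (G1), the group
$$
\ip{ \Fs_2, t \mid tf = ft \text{ for } f \in \Ks}
$$
embeds in a finitely presented group $\Qs = \ip{b_1,\dots,b_p \mid R_1,\dots,R_q}$. After taking a free product with the group in (G3), we may assume that $\Qs$ has unsolvable word problem. By (G2) we can identify
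$$
\Ec = \Fs_2/\Ks = \{ ftf^{-1} : f \in \Fs_2\} \subset \Qs,
$$
and then $\Fs_2$ acts on $\Ec$ by conjugation.

\subsection{The unitary action} Using (G5), realize the free group $\Fs$ on $b_1,\dots,b_p$ as a subgroup of $\SU(2)$ with entries in $\Qb(i)$. Write $[X]$ for the image in $\Qs$ of $X \in \Fs$, and choose $\tilde f_0, \tilde f_1 \in \Fs$ with $[\tilde f_e] = f_e$. Let $\Ms < \Fs \times \Fs$ be the group in (G4).

Identify $\Cb^8$ with the space of pairs of complex $2 \times 2$ matrices. Then $\Fs^3$ acts by elements of $\SU(8)$ via
$$
(V_1,V_2,V_3) \cdot (X_1,X_2) := \left(V_1X_1V_3^{-1}, \, V_2X_2V_3^{-1}\right).
$$
Let $S_0$ consist of the identity and the elements
$$
(b_i,b_i,1), \qquad (R_j,1,1), \qquad (1,1,\tilde f_0).
$$
Let $S_1$ consist of the identity and $(1,1,\tilde f_1)$.

\begin{proof}[Proof of Proposition~\ref{prop:groups}] (1). The set $\mathcal{O} := \{ \frac{1}{2}(X_1,X_2) : X_1,X_2 \in \Fs\}$ consists of unit vectors and is invariant under $\Fs^3$. Define a surjection $\theta : \mathcal{O} \rightarrow \Qs$ by
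$$
\theta\left(\tfrac{1}{2}(X_1,X_2)\right) := [X_1]^{-1}[X_2].
$$
Two pairs have the same image exactly when $(X_1'X_1^{-1}, X_2'X_2^{-1}) \in \Ms$. So the fibers of $\theta$ are the orbits of $\Ms \times \{1\}$, and by (G4) this group is generated by elements of $S_0$. Further, $(1,1,\tilde f_e)$ conjugates the value of $\theta$ by $f_e$. Hence $\theta^{-1}(\Ec)$ is invariant under $\Gamma$.

For $v \in \theta^{-1}(\Ec)$, let $o(v)$ be the origin of the oriented edge $\theta(v)$. It is enough to show that
$$
D(v,v') = \dist_{\Gc_\infty}(o(v),o(v')).
$$
Symbols of level zero do not change $o(v)$. A run of symbols of level one either fixes or reverses $\theta(v)$, so it moves $o(v)$ by at most one edge. This proves that $D(v,v')$ is at least the graph distance.

For the other inequality, follow a geodesic from $o(v)$ to $o(v')$. At each vertex use a power of $(1,1,\tilde f_0)$ to select the next edge, and cross it with $(1,1,\tilde f_1)$. At the last vertex use a power of $(1,1,\tilde f_0)$ to reach the edge $\theta(v')$, and then an element of $\Ms \times \{1\}$ to reach $v'$. The resulting word has one symbol of level one for each edge of the geodesic.

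(3). Let $v_*$ be the normalization of $(X_1,X_2)$, where
$$
X_1 = \begin{pmatrix} 1 & 0 \\ 0 & 2 \end{pmatrix} \quad \text{and} \quad X_2 = \begin{pmatrix} 1 & 1 \\ 0 & 1\end{pmatrix}.
$$
Suppose $(V_1,V_2,V_3) \in \Fs^3$ fixes $v_*$. Then $V_3$ commutes with $X_1^*X_1$ and $X_2^*X_2$, so $V_3 = \pm\id$. Since $\Fs$ is torsion free, $V_3 = \id$ and then $V_1 = V_2 = \id$. So $v_*$ has trivial stabilizer in $\Fs^3$. In particular $\Fs^3$ acts faithfully and
$$
\Gamma = \Ms \times \langle \tilde f_0, \tilde f_1 \rangle.
$$
For $V \in \Fs$, the vector $(V,1,1) \cdot v_*$ lies in $\Gamma v_*$ if and only if $(V,1) \in \Ms$, that is, if and only if $[V] = 1$. So an algorithm as in the statement would solve the word problem in $\Qs$.

(2). The group $\Qs$ is infinite and is not free, so $\Ms$ is not finitely presented by (G4). Since $\Ms$ is a direct factor of $\Gamma$, neither is $\Gamma$. The elements $(b_1,b_1,1)$ and $(1,1,\tilde f_0)$ generate a copy of $\Zb^2$ which is undistorted in $\Fs^3$, and hence in $\Gamma$.
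\end{proof}

\section{Embedding finite metric spaces}\label{sec:universal}

In this section we prove Theorem~\ref{thm:universal}. From now on $S_0,S_1$ are the sets in Proposition~\ref{prop:groups} and $\Omega \subset \Cb^{16}$ is the associated domain from Proposition~\ref{prop:domain}. The domain does not depend on $\alpha$, which only enters through the choice of the points $q_\epsilon(v)$.

\begin{observation}\label{obs:higher dim} It suffices to prove Theorems~\ref{thm:universal} and~\ref{thm:further} for $\Omega$.
\end{observation}

\begin{proof} For $d > 16$, the domain $\Omega' := \{ \rho(w,Z) + \norm{w'}^2 < 0\} \subset \Cb^{16} \times \Cb^{d-16}$ is admissible. The inclusion $\Omega \rightarrow \Omega'$ has a linear left inverse $\Omega' \rightarrow \Omega$. So $\Omega$ is an isometrically embedded $1$-Lipschitz retract of $\Omega'$, and all of the assertions pass from $\Omega$ to $\Omega'$.
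\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}] Fix $(X,\dist_X)$ and $\eta > 0$. We choose $\alpha_2$, then $\alpha_1$, and then $\epsilon$.

First choose $\alpha_2$ so that $\ell < \eta/3$. The function $\lceil \dist_X/\ell \rceil$ is an integer valued metric on $X$. If we join each pair of points by a new path with that many edges, we obtain a finite connected graph which induces this metric on $X$. So Proposition~\ref{prop:groups} provides unit vectors $v_x$ with
$$
\dist_X(x,x') \leq \ell\, D(v_x,v_{x'}) \leq \dist_X(x,x') + \eta/3
$$
for all $x,x' \in X$.

For each pair $x,x'$ fix a word $W$ with $\gamma_Wv_x = v_{x'}$ and $b(W) = D(v_x,v_{x'})$. Choose $\alpha_1$ so small that $\kappa\, n(W) < \eta/3$ for each of these finitely many words. By Proposition~\ref{prop:upper},
$$
\limsup_{\epsilon \searrow 0} \dist_\Omega(q_\epsilon(v_x),q_\epsilon(v_{x'})) \leq \ell\, D(v_x,v_{x'}) + \eta/3 \leq \dist_X(x,x') + 2\eta/3.
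$$
In particular these distances stay bounded, so Corollary~\ref{cor:exact} gives
$$
\liminf_{\epsilon \searrow 0} \dist_\Omega(q_\epsilon(v_x),q_\epsilon(v_{x'})) \geq \ell\, D(v_x,v_{x'}) \geq \dist_X(x,x').
$$
Thus $f(x) := q_\epsilon(v_x)$ has the required property when $\epsilon$ is small.
\end{proof}

\section{Flats, fillings, and distance formulas}\label{sec:further}

In this section we prove Theorem~\ref{thm:further}. By Remark~\ref{rmk:rational}, the polynomial $\rho$ can be taken with rational coefficients. Fix $\alpha$ with rational entries, and let $v_*$ be the vector in Proposition~\ref{prop:groups}. Let $\abs{\gamma}$ denote word length with respect to $S_0 \cup S_1$, and give $\Gamma$ the metric $(\gamma_1,\gamma_2) \mapsto \abs{\gamma_2\gamma_1^{-1}}$. Define
$$
\Psi_\epsilon : \Gamma \rightarrow \Omega, \qquad \Psi_\epsilon(\gamma) := q_\epsilon(\gamma v_*).
$$
By Proposition~\ref{prop:upper}, after increasing the constant $C$ in Proposition~\ref{prop:lower} we may assume that $\Psi_\epsilon$ is $C$-Lipschitz for all small $\epsilon$.

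\subsection{Flats of linear size}

\begin{lemma}\label{lem:linear} There is $c > 0$ such that, for all small $\epsilon$, the map $\Psi_\epsilon$ is $2C$-biLipschitz on $\{ \abs{\gamma} \leq c\log(1/\epsilon)\}$.
\end{lemma}

\begin{proof} The entries of the generators and their inverses have a common denominator. Since $v_*$ is a multiple of a vector in $\Zb[i]^8$ and has trivial stabilizer, there is $C_1 > 0$ with
\begin{equation}\label{eqn:separation}
\norm{\gamma v_* - v_*} \geq e^{-C_1\abs{\gamma}} \quad \text{for all } \gamma \neq \id.
\end{equation}

Let $L = \log(1/\epsilon)$ and suppose $\gamma_1 \neq \gamma_2$ have length at most $cL$. Join their images by a curve of length
$$
T \leq 2\dist_\Omega(\Psi_\epsilon(\gamma_1),\Psi_\epsilon(\gamma_2)) \leq 4CcL.
$$
If $c$ is small then $T \leq L/3$, and Proposition~\ref{prop:lower} assigns a word $W$ to this curve. The element $\gamma := \gamma_2^{-1}\gamma_W\gamma_1$ satisfies
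$$
\abs{\gamma} \leq (2+4C^2)cL \quad \text{and} \quad \norm{\gamma v_* - v_*} \leq 2e^{(4C^2c - 1/2)L}.
$$
If $c$ is small in terms of $C$ and $C_1$, and $L$ is large, then Equation~\eqref{eqn:separation} forces $\gamma = \id$. Hence
\begin{equation*}
\abs{\gamma_2\gamma_1^{-1}} \leq n(W) \leq CT \leq 2C\dist_\Omega(\Psi_\epsilon(\gamma_1),\Psi_\epsilon(\gamma_2)). \qedhere
\end{equation*}
\end{proof}

By Equation~\eqref{eqn:depth}, the Euclidean distance from $q_\epsilon(v)$ to $\partial\Omega$ is comparable to $\epsilon^{2N+1}$. Integrating the estimate $k_\Omega(p;V) \leq \norm{V}/\dist_{\rm Euc}(p,\partial\Omega)$ along a normal line gives $\dist_\Omega(o,q_\epsilon(v)) = O(\log(1/\epsilon))$, uniformly in $v$. Since $\Gamma$ contains an undistorted $\Zb^2$, Lemma~\ref{lem:linear} implies part~\eqref{item:flats} of Theorem~\ref{thm:further}.

\subsection{No isoperimetric inequality} We first show that large balls in $\Omega$ coarsely retract to $\Gamma$.

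\begin{lemma}\label{lem:retraction} Fix $T > 0$ and a finite set $\Gamma' \subset \Gamma$. For $\epsilon$ sufficiently small there is a map $\lambda : B_\Omega(q_\epsilon(v_*),T) \rightarrow \Gamma$ such that
$$
\abs{\lambda(q')\lambda(q)^{-1}} \leq C\dist_\Omega(q,q') + C + 2
$$
for all $q,q'$, and $\lambda(\Psi_\epsilon(\gamma)) = \gamma$ whenever $\gamma \in \Gamma'$ and $\Psi_\epsilon(\gamma)$ lies in this ball.
\end{lemma}

\begin{proof} For each $q$ in the ball choose a curve $\sigma_q$ of length less than $T$ from $q_\epsilon(v_*)$ to $q$, and let $\lambda(q) := \gamma_{W(\sigma_q)}$. Given $q'$, extend $\sigma_q$ to a curve $\sigma$ ending at $q'$, using length less than $\dist_\Omega(q,q')+1$.

All these curves have length at most $3T+1$. So the group elements which appear when Proposition~\ref{prop:lower} is applied to them lie in a finite set independent of $\epsilon$. We may assume this set contains $\Gamma'$. Since $v_*$ has trivial stabilizer, for small $\epsilon$ the approximate equalities in parts~\eqref{item:endpoint} and~\eqref{item:same endpoint} of that proposition are equalities in $\Gamma$.

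Part~\eqref{item:endpoint} then gives $\lambda(\Psi_\epsilon(\gamma)) = \gamma$. By part~\eqref{item:same endpoint}, the element $\gamma_{W(\sigma)}$ is within distance one of $\lambda(q')$. By part~\eqref{item:count}, it is within distance $C(\dist_\Omega(q,q')+1)+1$ of $\lambda(q)$.
\end{proof}

Suppose part~\eqref{item:area} of Theorem~\ref{thm:further} fails. Then there are $R > 0$ and a function $\phi : (0,\infty) \rightarrow (0,\infty)$ such that every closed curve of length at most $l$ has $R$-area at most $\phi(l)$.

Let $\id = \gamma_0, \gamma_1,\dots,\gamma_n = \id$ be a closed edge path in the Cayley graph of $\Gamma$. Joining consecutive points $\Psi_\epsilon(\gamma_j)$ by curves of length at most $2C$ gives a closed curve in $\Omega$. Fill it at scale $R$ with at most $\phi(2Cn)$ triangles. The image of the filling lies in $B_\Omega(q_\epsilon(v_*),T)$, where $T := R\,\phi(2Cn)+1$ does not depend on $\epsilon$. So we can take $\epsilon$ small enough for Lemma~\ref{lem:retraction} to apply with $\Gamma' = \{\gamma_0,\dots,\gamma_n\}$.

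Subdivide the triangulation so that the marked boundary points are vertices, and apply $\lambda$ to the images of all vertices. Adjacent vertices go to elements at distance at most $CR+C+2$. The $j$-th marked point goes to $\gamma_j$, and the boundary vertices between it and the next marked point go to elements within $2C^2+C+2$ of $\gamma_j$. Hence our edge path is null-homotopic in a Rips complex of $\Gamma$ whose parameter depends only on $C$ and $R$. Then $\Gamma$ is finitely presented, which contradicts Proposition~\ref{prop:groups}.

\subsection{No distance formula} By Proposition~\ref{prop:upper} and Corollary~\ref{cor:exact}, for a unit vector $v$,
\begin{equation}\label{eqn:orbit}
v \in \Gamma v_* \quad \Longleftrightarrow \quad \dist_\Omega(q_\epsilon(v_*),q_\epsilon(v)) \text{ stays bounded as } \epsilon \searrow 0.
\end{equation}
Also, the map $(\epsilon,v) \mapsto q_\epsilon(v)$ is semialgebraic and defined over $\Qb$.

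Suppose a function definable in an o-minimal expansion of the real field is bounded on the same sets as $\dist_\Omega$. Substituting it for $\dist_\Omega$ in Equation~\eqref{eqn:orbit} shows that $\Gamma v_*$ is definable. This is impossible, because $\Gamma v_*$ is countably infinite and every countable definable set is finite~\cite{vdD}. This proves part~\eqref{item:formula} of Theorem~\ref{thm:further}.

Finally, fix a rational $\epsilon_0 > 0$ such that $q_\epsilon(v) \in \Omega$ for all $\epsilon < \epsilon_0$ and all unit vectors $v$. If $v$ has algebraic entries, then $t \mapsto q_{\epsilon_0t}(v)$ is a semialgebraic arc defined over $\Qb$, and a description of it can be computed from $v$. By Equation~\eqref{eqn:orbit}, an algorithm as in part~\eqref{item:undecidable} would decide membership in $\Gamma v_*$. This contradicts Proposition~\ref{prop:groups} and completes the proof of Theorem~\ref{thm:further}.

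\end{document}
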